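\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}

\newcommand{\hk}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\avg}[2]{\frac{1}{#2}\sum_{#1=1}^{#2}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{The polynomial Wiener-Wintner double recurrence theorem without nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assani and Moore that, off a single null set, the averages
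\[ \avg{n}{N} f_1(T^{an}x)f_2(T^{bn}x)\phi(p(n)) \]
converge for every real polynomial $p$ and every continuous $\phi:\TT\to\CC$, together with its uniform counterpart. Like the earlier proofs, ours starts from Bourgain's theorem on the unweighted averages. Unlike them, it uses neither the Host-Kra structure theorem nor equidistribution on nilmanifolds. Both are replaced by a brief Hilbert space argument with invariant means, which is given in full.
\end{abstract}

\maketitle

\section*{Notations/Conventions}
\begin{itemize}
\item $(X,\mathcal F,\mu,T)$ is an invertible ergodic system on a standard probability space. We write $Tf=f\circ T$ and $\Delta_hf=f\cdot T^hf$.
\item Functions on $X$ are real-valued; the complex case follows by separating real and imaginary parts. Elements of $L^\infty$ are represented by functions bounded everywhere by their norm.
\item $\RR_k[\xi]$ is the space of real polynomials of degree at most $k$. Also $\TT=\RR/\ZZ$ and $e(\alpha)=e^{2\pi i\alpha}$.
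\item The Gowers-Host-Kra seminorms of $f\in L^\infty(\mu)$ are given by
\begin{equation}\label{seminorm}
\hk{f}_1=\left|\int f\,d\mu\right|,\qquad \hk{f}_{s+1}^{2^{s+1}}=\lim_{H\to\infty}\avg{h}{H}\hk{\Delta_hf}_s^{2^s}.
\end{equation}
Of the Host-Kra-Ziegler factors $\mathcal Z_s$ \cite{HK05,Ziegler} we use only the property that characterizes them \cite[Lemma 4.3]{HK05}:
\begin{equation}\label{factor}
f\in\mathcal Z_s^\perp\quad\Longleftrightarrow\quad\hk{f}_{s+1}=0.
\end{equation}
\item $A\lesssim B$ means $A\le CB$ with a constant $C$ depending at most on $a$, $b$ and $k$.
\end{itemize}

\section{Introduction}
The starting point of the subject is Bourgain's double recurrence theorem \cite{Bourgain}.

\begin{theorem}[Bourgain]\label{DR}
For $a,b\in\ZZ$ and $f_1,f_2\in L^\infty(\mu)$, the averages $\avg{n}{N}f_1(T^{an}x)f_2(T^{bn}x)$ converge for $\mu$-a.e. $x$.
\end{theorem}

I. Assani, D. Duncan and R. Moore \cite{ADM} deduced from it a Wiener-Wintner version, with weights $e(nt)$. Assani and Moore \cite[Theorem 1.3]{AM} then passed to polynomial phases. The purpose of this paper is to give a simpler proof of their result, which reads as follows.

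\begin{theorem}[Assani-Moore]\label{main}
Let $a,b$ be distinct integers, let $f_1,f_2\in L^\infty(\mu)$ and $k\ge0$, and put
\[ W_N(f_1,f_2,x,p)=\avg{n}{N}f_1(T^{an}x)f_2(T^{bn}x)e(p(n)). \]
\begin{enumerate}
\item If $f_1\in\mathcal Z_{k+1}^\perp$ and $a\neq0$, or if $f_2\in\mathcal Z_{k+1}^\perp$ and $b\ne0$, then for $\mu$-a.e. $x$,
\[ \lim_{N\to\infty}\sup_{p\in\RR_k[\xi]}|W_N(f_1,f_2,x,p)|=0. \]
\item If $f_1$ and $f_2$ are $\mathcal Z_{k+1}$-measurable, then off a single null set, $W_N(f_1,f_2,x,p)$ converges for every $p\in\RR_k[\xi]$.
\item For arbitrary $f_1,f_2\in L^\infty(\mu)$, off a single null set, the limit
\[ \lim_{N\to\infty}\avg{n}{N}f_1(T^{an}x)f_2(T^{bn}x)\phi(p(n)) \]
exists for every real polynomial $p$ and every continuous $\phi:\TT\to\CC$.
\end{enumerate}
\end{theorem}

The requirement in (1) that the relevant exponent be nonzero is left implicit in \cite{AM}. It cannot be dropped: if $a=0$, $f_2=1$ and $p(n)=n^k$, then $W_N=f_1(x)$.

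For a single function, convergence with polynomial phases is due to E. Lesigne \cite{Lesigne}, and uniformity was studied by N. Frantzikinakis \cite{Fr06}. Nilsequence weights were treated by B. Host and B. Kra \cite{HK09} and by T. Eisner and P. Zorin-Kranich \cite{EZK}. For two functions, Assani \cite{Assani} and Zorin-Kranich \cite{ZK} extended Theorem \ref{main} to nilsequences; the latter paper contains the shortest earlier proof that we know.

The proofs in \cite{AM,Assani,ZK} all handle $\mathcal Z_{k+1}$-measurable functions in the same way. The structure theorem \cite[Theorem 10.1]{HK05} presents $\mathcal Z_{k+1}$ as an inverse limit of nilsystems, and convergence on nilsystems comes from equidistribution theory \cite{Leibman}. We show that both theorems can be dispensed with. Polynomial phases are correlation sequences, in a sense defined below, and so are the values along orbits of enough functions to approximate any $\mathcal Z_{k+1}$-measurable one. Products of correlation sequences are correlation sequences. Finally, every correlation sequence has a Ces\`aro limit, by a short induction that uses only the Riesz representation theorem (Lemma \ref{mean}).

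Besides \eqref{seminorm}, \eqref{factor} and textbook facts, the only result we quote in the proof is Theorem \ref{DR}. It is the case $\phi=1$ of (3), and all the proofs just mentioned take it as given. We use it once, with no weight.

\subsection{Remarks}
The new part of this paper is the proof of (2). Our proof of (1) is the van der Corput induction of \cite{AM}, started at degree zero as in \cite[\S4]{ADM} and \cite{ZK}. We include it, with its base case, so that no estimate from those papers is needed. The kernel in Lemma \ref{base} goes back to H. Furstenberg and B. Weiss; see \cite[Lemma 5.2]{ADM}.

The conclusion of Lemma \ref{mean} is known, since it follows from the norm convergence theorem for commuting transformations of T. Tao \cite{Tao} and T. Austin \cite{Au10}. We do not use that theorem. The idea that pairing with a limit of the averages lowers their complexity comes from M. Walsh \cite{Walsh} and from Austin's version of his argument \cite{Au15}. We have not seen elsewhere the comparison of two means by which we close the induction. The dual functions in Lemma \ref{dense} are those of \cite{HK05}. Frantzikinakis \cite{Fr15} obtained limits by viewing nilsequences as correlation sequences, and we apply this point of view directly to dual functions.

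\section{Proof of Theorem \ref{main}}
We prove (1) and (2) independently of each other. Part (3) then follows by splitting each function along $\mathcal Z_{k+1}$.

\subsection{Proof of (1) of Theorem \ref{main}}
We use the following standard form of van der Corput's inequality. It is obtained by replacing $u_n$ with $\avg{h}{H}u_{n+h}$ and applying the Cauchy-Schwarz inequality.

\begin{lemma}[van der Corput]\label{vdc}
If $(u_n)$ is a sequence in the unit ball of a Hilbert space and $1\le H\le N$, then, with an absolute implied constant,
\[ \norm{\avg{n}{N}u_n}^2\le\frac1H+\frac2H\sum_{h=1}^H\left|\avg{n}{N}\langle u_{n+h},u_n\rangle\right|+O\left(\frac HN\right). \]
\end{lemma}

In the next two lemmas we assume that $a\ne0$, $a\ne b$ and $|f_1|,|f_2|\le1$. Note that if $\gamma\ge0$ is an even function on $\ZZ$, then
\begin{equation}\label{dilate}
\limsup_{H\to\infty}\avg{h}{H}\gamma(ah)\le|a|\limsup_{H\to\infty}\avg{h}{H}\gamma(h).
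\end{equation}

\begin{lemma}\label{base}
We have $\displaystyle\limsup_{N\to\infty}\norm{W_N(f_1,f_2,\cdot,0)}_{L^2}\lesssim\hk{f_1}_2$.
\end{lemma}
\begin{proof}
Let $q=|b-a|$, let $\mathcal I$ be the $\sigma$-algebra of $T^q$-invariant sets, and put $\gamma(h)=\norm{\EE(\Delta_hf_1|\mathcal I)}_{L^2}^2$. This function is even, because $\Delta_{-h}f_1=T^{-h}\Delta_hf_1$. For $u_n=T^{an}f_1\cdot T^{bn}f_2$, the mean ergodic theorem gives
\[ \avg{n}{N}\langle u_{n+h},u_n\rangle=\int\Delta_{ah}f_1\cdot\avg{n}{N}T^{(b-a)n}\Delta_{bh}f_2\,d\mu\longrightarrow\int\EE(\Delta_{ah}f_1|\mathcal I)\,\Delta_{bh}f_2\,d\mu, \]
and the limit has modulus at most $\gamma(ah)^{1/2}$. By Lemma \ref{vdc}, the Cauchy-Schwarz inequality and \eqref{dilate},
\[ \limsup_{N\to\infty}\norm{W_N(f_1,f_2,\cdot,0)}_{L^2}^4\le4|a|\limsup_{H\to\infty}\avg{h}{H}\gamma(h). \]

If $A\in\mathcal I$ has positive measure, then $A\cup TA\cup\dots\cup T^{q-1}A$ has full measure by ergodicity, so $\mu(A)\ge1/q$. Hence $\mathcal I$ is generated by finitely many atoms $A_i$, which $T$ permutes. The kernel $K=\sum_i\mu(A_i)^{-1}1_{A_i\times A_i}$ is therefore $T\times T$-invariant, and $0\le K\le q$. Let $F=f_1\otimes f_1$, and let $F^*$ be its projection onto the $T\times T$-invariant functions. Integrating with respect to $\mu\times\mu$, we get
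\[ \avg{h}{H}\gamma(h)=\avg{h}{H}\int KF\cdot(T\times T)^hF\longrightarrow\int K(F^*)^2\le q\int(F^*)^2=q\hk{f_1}_2^4. \]
The last equality is the same computation with $1$ in place of $K$.
\end{proof}

Now define
\[ S_k(f_1,f_2)(x)=\limsup_{N\to\infty}\sup_{p\in\RR_k[\xi]}|W_N(f_1,f_2,x,p)|. \]
This is measurable, since each supremum is a Lipschitz function of the $N$ numbers $f_1(T^{an}x)f_2(T^{bn}x)$.

\begin{lemma}\label{estimate}
For every $k\ge0$ we have $\norm{S_k(f_1,f_2)}_{L^2}\lesssim\hk{f_1}_{k+2}$.
\end{lemma}
\begin{proof}
By Theorem \ref{DR} and dominated convergence, $\norm{S_0(f_1,f_2)}_{L^2}=\lim_N\norm{W_N(f_1,f_2,\cdot,0)}_{L^2}$. So the case $k=0$ is Lemma \ref{base}.

Let $k\ge1$. If $p\in\RR_k[\xi]$, then $p(\cdot+h)-p\in\RR_{k-1}[\xi]$. Thus Lemma \ref{vdc}, applied in $\CC$, gives for every $H$ the pointwise bound
\[ S_k(f_1,f_2)^2\le\frac1H+\frac2H\sum_{h=1}^HS_{k-1}(\Delta_{ah}f_1,\Delta_{bh}f_2). \]
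Integrate, use the inductive hypothesis, and let $H\to\infty$. By H\"older's inequality, \eqref{dilate} and \eqref{seminorm},
\[ \norm{S_k(f_1,f_2)}_{L^2}^2\lesssim\limsup_{H\to\infty}\avg{h}{H}\hk{\Delta_{ah}f_1}_{k+1}\le\left(|a|\,\hk{f_1}_{k+2}^{2^{k+2}}\right)^{1/2^{k+1}}\lesssim\hk{f_1}_{k+2}^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of (1) of Theorem \ref{main}]
By symmetry and scaling we may assume that $f_1\in\mathcal Z_{k+1}^\perp$, $a\ne0$ and $|f_1|,|f_2|\le1$. Then $S_k(f_1,f_2)=0$ a.e. by \eqref{factor} and Lemma \ref{estimate}.
\end{proof}

\subsection{Proofs of (2) and (3) of Theorem \ref{main}}
An \emph{invariant mean} on $\ZZ^d$ is a positive, translation-invariant linear functional $M$ on the complex space $\ell^\infty(\ZZ^d)$ with $M(1)=1$. We write $M_hF(h)$ for $M(F)$. Two constructions will be used.
\begin{itemize}
\item If $M$ and $M'$ are invariant means on $\ZZ^d$ and $\ZZ^{d'}$, then $F\mapsto M'_{h'}M_hF(h,h')$ is an invariant mean on $\ZZ^{d+d'}$. (We never interchange two means.)
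\item Let $\rho_j$ be probability measures on $\ZZ^d$ with $\norm{\rho_j(\cdot+t)-\rho_j}_{\ell^1}\to0$ for each $t$. Then any weak$^*$ cluster point $M$ of $(\rho_j)$ in $\ell^\infty(\ZZ^d)^*$ is an invariant mean, and $M(F)=\lim_j\sum_h\rho_j(h)F(h)$ whenever this limit exists.
\end{itemize}
A \emph{correlation sequence of length $r$} is a sequence of the form
\begin{equation}\label{corr}
c(n)=M_h\prod_{i=1}^rF_i(h+nt_i),\qquad n\in\ZZ,
\end{equation}
where $d\ge1$ is arbitrary, $M$ is an invariant mean on $\ZZ^d$, $F_i\in\ell^\infty(\ZZ^d)$ and $t_i\in\ZZ^d$. We denote by $\mathcal C$ the linear span of all correlation sequences. The next lemma is the heart of the proof.

\begin{lemma}\label{mean}
If $c\in\mathcal C$, then all invariant means on $\ZZ$ take the same value on $c$. Consequently $\avg{n}{N}c(n)$ converges.
\end{lemma}
\begin{proof}
By the second construction above, every subsequential limit of the averages is the value of an invariant mean on $c$. So it suffices to prove the first assertion, and to do so for the sequences \eqref{corr}. We use induction on $r$, for all $d$ at once. If $r=1$, then $c$ is constant.

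Let $r\ge2$. Translating $h$ by $-nt_r$, we may assume that $t_r=0$. Let $\mathcal H$ be the Hilbert space obtained from $\ell^\infty(\ZZ^d)$ with the form $\langle F,G\rangle=M(F\overline G)$, by factoring out null vectors and completing. Then
\begin{equation}\label{vn}
c(n)=\langle v_n,\overline{F_r}\rangle,\qquad\text{where } v_n(h)=\prod_{i<r}F_i(h+nt_i).
\end{equation}
The sequence $(v_n)$ is bounded in $\mathcal H$. So for each invariant mean $L$ on $\ZZ$, the Riesz representation theorem provides $v_L\in\mathcal H$ such that
\[ \langle v_L,w\rangle=L_n\langle v_n,w\rangle\qquad\text{for all }w\in\mathcal H. \]
As $L(c)=\langle v_L,\overline{F_r}\rangle$, it is enough to show that $v_L$ does not depend on $L$.

Put $G_i(h,m)=F_i(h)\overline{F_i(h+mt_i)}$. Since $L$ commutes with complex conjugation and is invariant, for each $n$ we have
\[ \langle v_n,v_L\rangle=L_m\langle v_n,v_m\rangle=L_m\langle v_n,v_{n+m}\rangle=L_mM_h\prod_{i<r}G_i\big((h,m)+n(t_i,0)\big). \]
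As a function of $n$, this is a correlation sequence of length $r-1$, built on $\ZZ^{d+1}$. By the inductive hypothesis, any other invariant mean $L'$ gives it the same value as $L$ does. That is,
\[ \langle v_{L'},v_L\rangle=\langle v_L,v_L\rangle. \]
So $v_L-v_{L'}$ is orthogonal to $v_L$. By symmetry it is also orthogonal to $v_{L'}$, and hence it is zero.
\end{proof}

We next record some members of $\mathcal C$. Let $V_s=\{0,1\}^s\setminus\{0\}$ and $|\omega|=\omega_1+\dots+\omega_s$.

\begin{lemma}\label{examples}
The space $\mathcal C$ is closed under products and under $c(n)\mapsto c(an)$ for $a\in\ZZ$. It contains every sequence
\begin{equation}\label{cube}
n\mapsto M_h\prod_{\omega\in V_s}u_\omega(n+\omega\cdot h),
\end{equation}
where $M$ is an invariant mean on $\ZZ^s$ and $u_\omega\in\ell^\infty(\ZZ)$. It also contains $e(p(n))$ for every real polynomial $p$.
\end{lemma}
\begin{proof}
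The product of two sequences \eqref{corr} has the same form with respect to the iterated mean on $\ZZ^{d+d'}$, with shifts $(t_i,0)$ and $(0,t_i')$. For $c(an)$, replace $t_i$ by $at_i$. To put \eqref{cube} in the form \eqref{corr}, take $F_\omega(h)=u_\omega(\omega\cdot h)$, and let $t_\omega$ be a standard basis vector with $\omega\cdot t_\omega=1$. Finally, if $s>\deg p$, then the $s$-fold differences of $p$ vanish, so
\[ e(p(n))=\prod_{\omega\in V_s}e\big((-1)^{|\omega|+1}p(n+\omega\cdot h)\big)\qquad\text{for every }h\in\ZZ^s. \]
Applying any invariant mean in $h$ gives a sequence of the form \eqref{cube}.
\end{proof}

Let $\mathcal A$ be the set of $g\in L^\infty(\mu)$ such that $(g(T^nx))_{n\in\ZZ}\in\mathcal C$ for $\mu$-a.e. $x$. By Lemma \ref{examples}, $\mathcal A$ is an algebra containing the constants. By the monotone class theorem, its closure in $L^2(\mu)$ is $L^2(\mathcal B)$, where $\mathcal B$ is the $\sigma$-algebra that it generates.

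\begin{lemma}\label{dense}
For every $s\ge1$, every bounded $\mathcal Z_{s-1}$-measurable function $f_0$ lies in the $L^2$-closure of $\mathcal A$.
\end{lemma}
\begin{proof}
The function $f=f_0-\EE(f_0|\mathcal B)$ is bounded and orthogonal to $\mathcal A$. We will construct a dual function $g\in\mathcal A$ with
\begin{equation}\label{dual}
\int fg\,d\mu=\hk{f}_s^{2^s}.
\end{equation}
It follows that $\hk{f}_s=0$. Then $\int f^2\,d\mu=\int ff_0\,d\mu=0$ by \eqref{factor}, which proves the lemma.

For $h\in\ZZ^s$ put $D_h=\prod_{\omega\in V_s}T^{\omega\cdot h}f$, so that $fD_h=\Delta_{h_1}\cdots\Delta_{h_s}f$. Unwinding \eqref{seminorm}, with the mean ergodic theorem at the last step, gives
\[ \hk{f}_s^{2^s}=\lim_{H_s\to\infty}\cdots\lim_{H_1\to\infty}\frac1{H_1\cdots H_s}\sum_{h\in[1,H_1]\times\dots\times[1,H_s]}\int fD_h\,d\mu. \]
So there are boxes $B_j\subset\ZZ^s$, with all sides at least $j$, such that the functions $g_j=|B_j|^{-1}\sum_{h\in B_j}D_h$ satisfy $\int fg_j\,d\mu\to\hk{f}_s^{2^s}$. The $g_j$ are uniformly bounded. After passing to a subsequence they converge weakly in $L^2(\mu)$ to a bounded function $g$, and \eqref{dual} holds.

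It remains to see that $g\in\mathcal A$. By Mazur's lemma there are finite convex combinations $g_j'$ of $g_j,g_{j+1},\dots$ with $\|g_j'-g\|_{L^2}\le2^{-j}$. Then $g_j'\to g$ on a $T$-invariant set $X'$ of full measure. We can write $g_j'=\sum_h\rho_j(h)D_h$, where $\rho_j$ is a convex combination of uniform measures on boxes with sides at least $j$. Translation by a basis vector changes $\rho_j$ by at most $2/j$ in $\ell^1$, so a weak$^*$ cluster point $M$ of $(\rho_j)$ is an invariant mean. For all $x\in X'$ and $n\in\ZZ$,
\[ g(T^nx)=\lim_{j\to\infty}\sum_h\rho_j(h)D_h(T^nx)=M_h\prod_{\omega\in V_s}f(T^{n+\omega\cdot h}x). \]
This has the form \eqref{cube}.
\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{main}]
For each $j\ge1$, use Lemma \ref{dense} to choose first $g_1^j\in\mathcal A$ and then $g_2^j\in\mathcal A$ so that
\[ \|f_2\|_\infty\|f_1-g_1^j\|_{L^1}+\|g_1^j\|_\infty\|f_2-g_2^j\|_{L^1}\le2^{-j}. \]
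For $x$ outside one null set, all the sequences $(g_i^j(T^nx))_n$ belong to $\mathcal C$. For such $x$, and for every $j$ and every real polynomial $p$, Lemma \ref{examples} shows that
\[ n\mapsto g_1^j(T^{an}x)\,g_2^j(T^{bn}x)\,e(p(n)) \]
belongs to $\mathcal C$. Hence $W_N(g_1^j,g_2^j,x,p)$ converges, by Lemma \ref{mean}. Moreover,
\[ |W_N(f_1,f_2,x,p)-W_N(g_1^j,g_2^j,x,p)|\le\frac{\|f_2\|_\infty}{N}\sum_{n=1}^N|f_1-g_1^j|(T^{an}x)+\frac{\|g_1^j\|_\infty}{N}\sum_{n=1}^N|f_2-g_2^j|(T^{bn}x). \]
The right side does not involve $p$. By Birkhoff's theorem it converges a.e. to a function $R_j\ge0$ with $\int R_j\,d\mu\le2^{-j}$, and so $R_j\to0$ a.e. Thus, off a null set independent of $p$,
\[ \limsup_{N,N'\to\infty}|W_N(f_1,f_2,x,p)-W_{N'}(f_1,f_2,x,p)|\le2\inf_jR_j(x)=0.\qedhere \]
\end{proof}

\begin{proof}[Proof of (3) of Theorem \ref{main}]
If $a=0$, the average is $f_1(x)$ times the average formed with the functions $(1,f_2)$ and the exponents $(2b,b)$. The case $b=0$ is symmetric, so we may assume $ab\ne0$.

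Fix $k$ and put $f_i'=\EE(f_i|\mathcal Z_{k+1})$. Suppressing $x$ and $p$, we have
\[ W_N(f_1,f_2)=W_N(f_1',f_2')+W_N(f_1-f_1',f_2)+W_N(f_1',f_2-f_2'). \]
By (2) and (1), off one null set all three terms converge for every $p\in\RR_k[\xi]$. Discard the union of these null sets over $k$. At each remaining point, $W_N(f_1,f_2,x,mp)$ converges for all real polynomials $p$ and all $m\in\ZZ$. This is the assertion when $\phi$ is a trigonometric polynomial, and the general case follows by approximating $\phi$ uniformly.
\end{proof}

\section{Corollaries}
The proof of Theorem \ref{main} is now complete. We note that it applies equally to more general weights.

\begin{cor}\label{weights}
Let $a\ne b$ and $f_1,f_2\in L^\infty(\mu)$. Off a single null set, the averages
\[ \avg{n}{N}f_1(T^{an}x)f_2(T^{bn}x)c(n) \]
converge for every $c$ that is a uniform limit, on the positive integers, of elements of $\mathcal C$.
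\end{cor}
\begin{proof}
Let $\mathcal C_r$ be the set of sequences \eqref{corr} with all $|F_i|\le1$. We claim that Lemma \ref{estimate} still holds when the weights $e(p(n))$, $p\in\RR_k[\xi]$, are replaced by the weights $c\in\mathcal C_{k+1}$. For $k=0$ these are constants of modulus at most one. For $k\ge1$, put $u_n=f_1(T^{an}x)f_2(T^{bn}x)v_n$, with $v_n$ as in \eqref{vn}. The weighted average is at most $\|\avg{n}{N}u_n\|$ in modulus, and $n\mapsto\langle v_{n+m},v_n\rangle$ belongs to $\mathcal C_k$ for each $m$. So Lemma \ref{vdc}, applied in $\mathcal H$, gives the same recursion as before, and the claim follows.

The proof of (2) used only that the weights lie in $\mathcal C$ and are bounded by one. The splitting in the proof of (3) therefore gives convergence for all $c\in\bigcup_r\mathcal C_r$ off one null set. This passes to linear combinations and uniform limits.
\end{proof}

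In particular we recover the convergence theorem of \cite{Assani,ZK}, again without the structure theorem.

\begin{cor}
The averages in Corollary \ref{weights} converge, off the same null set, for every nilsequence $c$.
\end{cor}
\begin{proof}
By \cite[Proposition 2.4]{Fr15}, a nilsequence is a uniform limit of sequences $\int\prod_{i=1}^rS^{k_in}g_i\,d\nu$, where $(Y,\nu,S)$ is an invertible probability-preserving system, $g_i\in L^\infty(\nu)$ and $k_i\in\ZZ$. We check that these have the form \eqref{corr}. By the law of large numbers there are points $y_j\in Y$, $j\in\ZZ$, such that $\avg{j}{J}\Phi(y_j)\to\int\Phi\,d\nu$ for each of the countably many functions $\Phi=\prod_iS^{l+k_in}g_i$, where $l,n\in\ZZ$. Let $L$ be a weak$^*$ cluster point of the Ces\`aro averages, and take $M=L_lL_j$, $F_i(j,l)=g_i(S^ly_j)$ and $t_i=(0,k_i)$.
\end{proof}

\end{document}
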